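# p-stability and Qd(p) beyond simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. Héthelyi, Szőke and Zalesski proved that a finite simple group involves $Qd(p)$ if and only if it is not $p$-stable, and that this is detected by a short list of subgroups. We prove the equivalence for all finite groups and all saturated fusion systems when $p=3$. For $p\ge5$ we prove it whenever the Sylow $p$-subgroups have class at most $\max\{4,p-2\}$, and this bound is sharp. For every odd $p$ we prove it for all simple fusion systems, including the exotic ones, and we describe all minimal non-$p$-stable groups. We also show that $p$-stable fusion systems are constrained, but need not be soluble when $p\ge7$.

## 1. Introduction

Throughout, $p$ is an odd prime, abstract groups are finite, and fusion systems are saturated. Let $V$ be the natural $\mathbb F_pSL_2(p)$-module and $Qd(p)=V\rtimes SL_2(p)$. Write $p^{1+2}$ for the extraspecial group of order $p^3$ and exponent $p$.

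Let $X$ be a group with Sylow $p$-subgroup $S$, or a fusion system on $S$. Following [G2] and [HSZ], call $X$ *$p$-stable* if
$$Q\le S,\quad x\in \mathrm{Aut}_X(Q),\quad [Q,x,x]=1\quad\Longrightarrow\quad x\in O_p(\mathrm{Aut}_X(Q)).$$
This property passes to subgroups and subsystems. A fusion system $\mathcal F$ *involves* $Qd(p)$ if the model of $N_{\mathcal F}(Q)$ does so for some fully normalised centric subgroup $Q$ [KL]. Otherwise it is *$Qd(p)$-free*.

### Known results

Glauberman [G1] proved that a group is $Qd(p)$-free if and only if all its sections are $p$-stable; see [F] for a recent treatment. A $Qd(p)$-free fusion system is $p$-stable [HSZ], has $Z(J(S))$ as a normal subgroup [KL], and is soluble and hence constrained [C].

The main theorem of [HSZ], proved with the classification of finite simple groups, says that the following are equivalent for a **simple** group $G$:

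- $G$ involves $Qd(p)$;
- $G$ is not $p$-stable;
- $G$ contains $Qd(p)$, a central extension of $Qd(p)$ by $C_p$, or (for $G=He$, $p=3$) a certain extension of $Qd(3)$ by a four-group.

For $p\ge5$, an example of Yakimova in [HSZ] is $p$-stable and has $Qd(p)$ as a quotient. That paper asks for the minimal non-$p$-stable groups, whether exotic $p$-stable fusion systems exist, and whether non-soluble ones exist. Héthelyi and Szőke [HS] later studied the realisable case, and proved that all $p$-stable fusion systems are realisable provided that a "stable $p$-functor" exists.

### New results

Suppose a group $A$ acts on a $p$-group $Q$. Call $E\le Q$ *$A$-natural* if $E\cong C_p\times C_p$ or $p^{1+2}$, and the stabiliser of $E$ in $A$ induces on $E/\Phi(E)$ a group containing $SL_2(p)$. A $p$-subgroup $E$ is *natural in $X$* if it is $\mathrm{Aut}_X(E)$-natural.

**Theorem A.** *Let $X$ be any finite group or fusion system, with $S$ as above. Consider the conditions*

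*(a) $X$ involves $Qd(p)$;*

*(b) $X$ is not $p$-stable;*

*(c) $X$ has a natural subgroup.*

*Then (b) ⇔ (c) ⇒ (a). All three are equivalent in each of the following cases:*

1. *$p=3$;*
2. *$p\ge5$ and $S$ has nilpotency class at most $c(p):=\max\{4,p-2\}$;*
3. *$X$ is a group with a normal quasisimple subgroup $L$ such that $X/L$ is soluble.*

*For every $p\ge5$ there is a group satisfying (a) but not (b) in which $S$ has class $c(p)+1$.*

A *Frattini cover* of a group $L$ is an epimorphism $H\to L$ whose kernel lies in $\Phi(H)$. A Frattini cover $H$ of $SL_2(p)$ acts on $V$ and on $p^{1+2}$ through the standard actions of $SL_2(p)$.

**Theorem B.** *The non-$p$-stable groups all of whose proper subgroups are $p$-stable are exactly*
$$V\rtimes H,\qquad p^{1+2}\rtimes H,\qquad (p^{1+2}\rtimes H)/\langle zz'\rangle .$$
*Here $H$ is a Frattini cover of $SL_2(p)$, $z$ generates $Z(p^{1+2})$, and $z'\in Z(H)$ has order $p$.*

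Thus an arbitrary group is non-$p$-stable exactly when it contains one of these groups. For $p=3$, this happens exactly when it involves $Qd(3)$.

**Theorem C.** *Every $p$-stable fusion system $\mathcal F$ on $S$ is constrained, hence realisable, and $Z(J(S))\trianglelefteq\mathcal F$. In particular, every simple fusion system with $|S|>p$, exotic or not, satisfies (a), (b) and (c).*

Here $J(S)$ is generated by the abelian subgroups of maximal order. The next result shows that "constrained" cannot be strengthened to "soluble".

**Theorem D.** *For every $p\ge7$ there is a $p$-stable group $G$ with an elementary abelian normal subgroup $W$ of order $p^{p^2+p-1}$ such that $G/W\cong SL_3(p)$. Its fusion system is $p$-stable and not soluble.*

By Theorem A, every $3$-stable fusion system is $Qd(3)$-free and therefore soluble. So the three questions above are answered, except for the solubility question at $p=5$, which we leave open.

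Case 3 of Theorem A is deduced from the theorem of [HSZ]. Nothing else here uses the classification. Standard facts about fusion systems are taken from [AKO].

## 2. Natural subgroups

We use two standard facts. If a group maps onto $L$, then a minimal subgroup mapping onto $L$ is a Frattini cover of $L$. In a Frattini cover, the preimage of a nilpotent normal subgroup is nilpotent.

Given a Frattini cover $H$ of $SL_2(p)$, we always write $C$ for its kernel and $T$ for the Sylow $2$-subgroup of the preimage of $Z(SL_2(p))$. Then $C$ is nilpotent, $T\trianglelefteq H$, $[T,O_p(C)]=1$, and $T$ induces $\{\pm1\}$ on $V$.

If $E$ is natural in a group $G$, then $N_G(E)$ is irreducible on $E/\Phi(E)$. Hence
$$N\trianglelefteq G\quad\Longrightarrow\quad E\le N\ \text{ or }\ E\cap N\le\Phi(E).\tag{1}$$

**Lemma 2.1.** *Let a Frattini cover $H$ of $SL_2(p)$ act on a $p$-group $P$. Let $K\trianglelefteq P$ be $H$-invariant, with $P/K\cong V$ as an $H$-module and $[K,T]=1$. Then $E=[P,T]$ is $H$-natural.*

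*Proof.* The group $E$ is $H$-invariant, $EK=P$, and $E=[E,T]$ by coprime action. The centraliser of $K$ in $P\rtimes T$ is normal and contains $T$, so it contains $E$.

Since $T$ has no nontrivial fixed points on $E/E'$, we have $E\cap K=E'$. Thus $E'\le Z(E)$ and $E/E'\cong V$, whence $|E'|\le p$. As $p$ is odd, the $p$th power map is a $T$-equivariant homomorphism $E\to E'$. It is trivial because $E=[E,T]$ and $T$ centralises $E'$. ∎

**Proposition 2.2.** *Let $Q$ be a $p$-group, $A\le\mathrm{Aut}(Q)$, and $x\in A\setminus O_p(A)$ with $[Q,x,x]=1$. Then $Q$ has an $A$-natural subgroup.*

*Proof.* Since $x$ centralises $[Q,x]$ and $Q/[Q,x]$, it is a $p$-element. By the Baer–Suzuki theorem it has an $A$-conjugate $y$ such that $B=\langle x,y\rangle$ is not a $p$-group.

Let $P\le Q$ be a minimal $B$-invariant subgroup not centralised by $O^p(B)$, and put $K=C_P(O^p(B))$. Then $K$ contains every proper $B$-invariant subgroup of $P$, including $\Phi(P)$. So $M=P/K$ is a simple $\mathbb F_pB$-module. By coprime action $O^p(B)$ is nontrivial on $M$, so $B$ does not induce a $p$-group on $M$.

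The next step is classical (compare [Go, §3.8] and [F]). On $M$, the operators $a=x-1$ and $b=y-1$ have square zero, so $d=ab+ba$ commutes with both. If $d=0$, then $a,b$ generate a nilpotent algebra and $B$ induces a $p$-group. Hence $d\ne0$, and $F=\mathbb F_p[d]$ is a field by Schur's lemma.

Choose $0\ne v\in M$ with $va=0$, and put $w=vb$. Then $wa=vd$ and $wb=0$. So $v,w$ is an $F$-basis of $M$, in which
$$x=\begin{pmatrix}1&0\\ d&1\end{pmatrix},\qquad y=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
By Dickson's theorem [Go, Theorem 2.8.4], these generate $SL_2(F)$, or else $|F|=9$ and they generate a group containing a copy of $SL_2(3)$. In either case $M$ has a subgroup $P_0/K$ of order $p^2$ on which a subgroup of $B$ induces $SL_2(p)$. (In the exceptional case take any simple $\mathbb F_3SL_2(3)$-submodule; the involution acts on it as $-1$.)

Let $H\le B$ be minimal subject to normalising $P_0$ and inducing $SL_2(p)$ on $P_0/K$. Then $T\le O^p(B)$ centralises $K$, and Lemma 2.1 applies to $P_0$. ∎

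This proves (b) ⇒ (c).

Conversely, let $E$ be natural in $X$, and let $x\in\mathrm{Aut}_X(E)$ induce a transvection on $E/E'$. By irreducibility, $x\notin O_p(\mathrm{Aut}_X(E))$. If $E$ is abelian, then $[E,x,x]=1$. Otherwise $x$ centralises $E'$, and $[E,x]\le\langle e\rangle E'$ for some $e\notin E'$ with $e^x\in eE'$. After multiplying $x$ by an inner automorphism we have $e^x=e$, and then $[E,x,x]=1$. So (c) ⇒ (b).

The implication (b) ⇒ (a) is the known result recalled in the introduction.

## 3. From sections to subgroups

For $p\ge5$ and a simple $\mathbb F_pSL_2(p)$-module $U$, a non-split extension
$$0\to U\to M\to V\to0\tag{2}$$
exists if and only if $\dim U\in\{p-3,p-1\}$; see [A, §7].

**Lemma 3.1.** *Let $p\ge5$. If (2) is non-split and $U\not\cong V$, then a transvection has a Jordan block of size greater than $c(p)$ on $M$.*

*Proof.* Since $p>c(p)$, we may suppose there is no block of size $p$. By Green correspondence [A, §10], the restriction of $M$ to a Borel subgroup $C_p\rtimes C_{p-1}$ is the sum of an indecomposable module and a projective module. The projective summand is zero by assumption.

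Indecomposable modules for this Borel subgroup have a single Jordan block, so $\dim M\le p-1$. Hence $\dim U=p-3$. As $U\not\cong V$, we have $p\ge7$, and the block has size $p-1>c(p)$. ∎

**Proof of Theorem A, cases 1 and 2.** We show (a) ⇒ (c). A natural subgroup of a model of $N_{\mathcal F}(Q)$ gives one of $\mathcal F$, so it suffices to treat a group $G$. Passing to a subgroup, we may assume that $G$ is a Frattini cover of $Qd(p)$.

The preimage $F$ of $V$ is nilpotent; let $Q=O_p(F)$. Choose $H\le G$ minimal mapping onto $G/F=SL_2(p)$, so that $C=H\cap F$. The group $O_{p'}(C)$ centralises $Q$, and $O_p(C)$ centralises every $H$-composition factor of $Q$. Thus these factors are simple $SL_2(p)$-modules, and $V$ is one of them.

Let $P\le Q$ be a minimal $H$-invariant subgroup having $V$ as an $H$-composition factor. Put $\bar P=P/\Phi(P)$. Neither $\Phi(P)$ nor any proper submodule of $\bar P$ has a factor $V$. Hence $\bar P$ has a unique maximal submodule, with quotient $V$. The decomposition $\bar P=[\bar P,T]\oplus C_{\bar P}(T)$ now gives $C_{\bar P}(T)=0$.

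*We claim that $\bar P\cong V$.* Otherwise $\bar P$ has a quotient $M$ which is a non-split extension (2) of $H$-modules. Here $U$ is simple, $U\not\cong V$, and $Z(SL_2(p))$ acts nontrivially on $U$. For $p=3$ there is no such $U$.

So let $p\ge5$, and let $x\in H$ be a $p$-element mapping to a transvection. The $p$-group $P\langle x\rangle$ has class at most $c(p)$, so
$$(x-1)^{c(p)}=0\quad\text{on }M.\tag{3}$$
In particular, $x^p$ acts trivially on $M$. Let $H_0,C_0,x_0$ be the images of $H,C,x$ in $GL(M)$. Then $C_0$ is an abelian $p$-group, since it centralises $U$ and $M/U$. It is complemented by $\langle x_0\rangle$ in a Sylow $p$-subgroup of $H_0$, so it is complemented in $H_0$ by Gaschütz's theorem.

But $C_0\le\Phi(H_0)$, so $C_0=1$. Thus $M$ is an $SL_2(p)$-module, and (3) contradicts Lemma 3.1. This proves the claim.

Recall that $\Phi(P)$ has no factor $V$. The $p$th power map makes $P^pP'/P^{p^2}P'$ a quotient of $V$, so this section is trivial and $\Phi(P)=P'$. Next, $P'/\gamma_3(P)$ is a quotient of the trivial module $\Lambda^2V$. Hence $\gamma_3(P)/\gamma_4(P)$ is a quotient of $V\otimes\Lambda^2V\cong V$, and so $\gamma_3(P)=1$.

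Therefore $H$ centralises $\Phi(P)$, and Lemma 2.1 gives a natural subgroup. ∎

**Sharpness.** Take a non-split extension (2) with $\dim U=4$ if $p=5$, and $\dim U=p-3$ if $p\ge7$. Let $G=M\rtimes SL_2(p)$; for $p=5$ this is Yakimova's example. Then $G/U\cong Qd(p)$. The class of a Sylow $p$-subgroup is the size of the largest Jordan block of a transvection on $M$. This is at most $\min\{p,\dim M\}=c(p)+1$, with equality by Lemma 3.1.

Since $G/M$ has cyclic Sylow $p$-subgroups, (1) shows that a natural subgroup of $G$ would lie in $M$. It would then be a submodule isomorphic to $V$. But the only simple submodule of $M$ is $U\not\cong V$. Hence $G$ is $p$-stable. ∎

## 4. Proof of Theorem B

Let $G$ be non-$p$-stable. Choose a natural subgroup $E$, and let $H\le N_G(E)$ be minimal inducing $SL_2(p)$ on $E/E'$. Then $H$ centralises $E'$.

The automorphisms of $E$ induced by $C$ lie in the $p$-group $\mathrm{Hom}(E/E',E')$, on which $T$ has no nontrivial fixed points. Since $C$ is nilpotent and $[O_p(C),T]=1$, it follows that $C$ centralises $E$. So $H$ acts on $E$ through $SL_2(p)$.

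When $E=p^{1+2}$, this action is the standard one up to an automorphism of $E$. Indeed, the automorphisms of determinant $1$ on $E/E'$ form a copy of $Qd(p)$. The complements to $V$ in $Qd(p)$ are the centralisers of involutions, and they are all conjugate.

Finally, $[E\cap H,T]\le E\cap T=1$, so $E\cap H\le E'$. Thus $EH$ is one of the listed groups.

Conversely, let $G=EH$ be a listed group. It is not $p$-stable, because $E$ is natural. The normal subgroups $E'=\Phi(E)$ and $C\le\Phi(H)$ lie in $\Phi(G)$, and $G/E'C\cong Qd(p)$. Let $G_1\le G$ be non-$p$-stable, so that $G_1$ involves $Qd(p)$. We show that $G_1=G$.

Use bars for images modulo $O_{p'}(C)$. As $O_{p'}(Qd(p))=1$, the group $\bar G_1$ involves $Qd(p)$, and hence $SL_2(p)$. Since $\overline{EC}$ is a $p$-group and $O_p(SL_2(p))=1$, the group $G_1$ maps onto $G/EC\cong SL_2(p)$. Its image in $Qd(p)$ is therefore the whole group or a complement to $V$. In the first case $G_1=G$.

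In the second case we may assume, after conjugation, that $G_1\le E'H$. Then $\overline{E'H}/\bar T$ involves $Qd(p)$, since $\bar T$ is a normal $p'$-subgroup of $\overline{E'H}$. But this group has a normal $p$-subgroup with quotient $PSL_2(p)$, so it cannot involve $SL_2(p)$. This contradiction completes the proof. ∎

## 5. Proof of Theorem C

In general $p$-stability does not pass to quotients. Natural subgroups show that it passes to central quotients, and this suffices for an induction.

**Lemma 5.1.** *If $\mathcal F$ is $p$-stable and $Z\le Z(\mathcal F)$, then $\mathcal F/Z$ is $p$-stable.*

*Proof.* Otherwise $\mathcal F/Z$ has a natural subgroup $P/Z$. Its automiser is induced by $\mathrm{Aut}_{\mathcal F}(P)$, which centralises $Z$. Put $K/Z=\Phi(P/Z)$, and let $H\le\mathrm{Aut}_{\mathcal F}(P)$ be minimal inducing $SL_2(p)$ on $P/K$. Then $T$ centralises $K/Z$ and $Z$, and hence centralises $K$. Lemma 2.1 gives a natural subgroup of $\mathcal F$, a contradiction. ∎

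**Proof of Theorem C.** We use induction on $|S|$ and then on the number of morphisms. We may assume $S\ne1$.

It suffices to prove that $\mathcal F$ is constrained. Indeed, $\mathcal F$ then has a model $G$, which is $p$-stable and satisfies $C_G(O_p(G))\le O_p(G)$. Glauberman's ZJ-theorem [G1, Theorem A] says that $Z(J(S))\trianglelefteq G$ for such a group.

*Step 1: $O_p(\mathcal F)\ne1$.* This is the usual local-to-global argument, as in [KL] and [HSZ]. Suppose $O_p(\mathcal F)=1$, and put $\mathcal N=N_{\mathcal F}(Z(J(S)))\ne\mathcal F$. By Alperin's fusion theorem there is a fully normalised $Q\ne1$ with $N_{\mathcal F}(Q)\not\subseteq\mathcal N$. Choose it with $U=N_S(Q)$ of maximal order.

By induction, $Y=Z(J(U))$ is normal in $N_{\mathcal F}(Q)$. Hence $U\ne S$, and so $|N_S(Y)|>|U|$. Choose $\varphi\in\mathrm{Hom}_{\mathcal F}(N_S(Y),S)$ with $Y\varphi$ fully normalised. By maximality, $N_{\mathcal F}(Y\varphi)\subseteq\mathcal N$.

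Alperin's theorem writes $\varphi$ as a composite of restrictions of automorphisms of fully normalised subgroups of order greater than $|U|$. So $\varphi$ also lies in $\mathcal N$, by maximality. Conjugation by $\varphi$ carries $N_{\mathcal F}(Q)$ into $N_{\mathcal F}(Y\varphi)$. Therefore $N_{\mathcal F}(Q)\subseteq\mathcal N$, a contradiction.

*Step 2: $Q=O_p(\mathcal F)$ contains $C_S(Q)$.* Put $Z=Z(Q)\ne1$ and $\mathcal C=C_{\mathcal F}(Q)$, and suppose $C_S(Q)>Z$. By Lemma 5.1, $\mathcal C/Z$ is $p$-stable. By induction,
$$R/Z:=Z(J(C_S(Q)/Z))\ne1$$
is normal in $\mathcal C/Z$. Hence $R$ is strongly closed in $\mathcal C$.

Let $P\le R$ and $\varphi\in\mathrm{Hom}_{\mathcal F}(P,S)$, and extend $\varphi$ to $PQ$. By the extension axiom, $\varphi|_Q$ extends to some $\psi\in\mathrm{Aut}_{\mathcal F}(QC_S(Q))$. This automorphism preserves $Z$ and $C_S(Q)$, and hence $R$. The map $\varphi\psi^{-1}$ is the identity on $Q$, so its restriction to $P$ lies in $\mathcal C$. Therefore $P\varphi\le R\psi=R$.

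Thus $1\le Z\le R$ is a central series of $R$ whose terms are strongly closed in $\mathcal F$. A subgroup with such a series is normal in $\mathcal F$ [AKO, Proposition I.4.6]. So $R\le Q\cap C_S(Q)=Z$, a contradiction. Hence $\mathcal F$ is constrained.

A simple fusion system with $|S|>p$ has $O_p(\mathcal F)=1$, which gives the last assertion. ∎

**Proof of Theorem A, case 3.** By case 1 we may assume $p\ge5$. Then $Qd(p)$ is perfect with trivial centre. So if $X$ involves it, then so does $L/Z(L)$. By [HSZ], this simple group is not $p$-stable. Its fusion system is the quotient of that of $L$ by the central subgroup $O_p(Z(L))$. By Lemma 5.1, $L$ is not $p$-stable, and neither is $X$. ∎

## 6. Proof of Theorem D

Let $p\ge7$, $k=\mathbb F_p$ and $L=SL_3(p)$. We construct an $L$-module $W$ whose restriction to $SL_2(p)$ has no submodule $V$. We then construct an extension of $L$ by $W$ in which no transvection lifts to an element of order $p$. These two properties exclude natural subgroups.

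Let $\mathbf G=SL_3$, viewed as an algebraic group over $k$. Write $M^{[1]}$ for the Frobenius twist of a $\mathbf G$-module $M$. On restriction to $L$, the twist disappears.

### 6.1. The module

Let $R=k[x_1,x_2,x_3]=\bigoplus R_j$, with its usual $\mathbf G$-action, and let $\bar R=R/(x_1^p,x_2^p,x_3^p)$. We embed $\bar R$ in two graded $R$-modules.

- Let $\Gamma$ be the divided power algebra on $R_1$. The natural algebra map $R\to\Gamma$, $x^a\mapsto a!\,x^{(a)}$, induces an embedding of $\bar R$.
- Let $\Delta_j=(R_{3p-3-j})^*$, with $(f\ell)(g)=\ell(fg)$. The perfect pairings $\bar R_j\times\bar R_{3p-3-j}\to\bar R_{3p-3}\cong k$ embed $\bar R$ in $\Delta=\bigoplus\Delta_j$.

Both embeddings are $R$-linear and $\mathbf G$-equivariant. Form their pushout
$$\Pi=(\Gamma\oplus\Delta)/\{(f,-f):f\in\bar R\}.$$
For $0\le r\le2$ there are isomorphisms, compatible with multiplication by $R$,
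$$\Pi_{p+r}/\bar R_{p+r}\cong(R_1^{[1]}\otimes R_r)\oplus(R_1^{[1]}\otimes R_{p-3-r})^*.\tag{4}$$
In the first summand, $x_i\otimes f$ corresponds to $x_i^{(p)}f$. The second is obtained by restricting functionals along the injection $x_i\otimes f\mapsto x_i^pf$. Bijectivity is immediate on monomial bases.

Let $A$ be the kernel of multiplication $R_1\otimes R_2\to R_3$. The Koszul complex gives $A\cong\mathfrak{gl}_3/kI$. Let $D\subseteq(R_1\otimes R_{p-5})^*$ consist of the functionals that factor through multiplication $R_1\otimes R_{p-5}\to R_{p-4}$.

Define $W\subseteq\Pi_{p+2}$ to be the preimage of $A\oplus D$ under (4). It is an $L$-submodule, of dimension
$$\left[\binom{p+4}2-18\right]+8+\binom{p-2}2=p^2+p-1.$$

Let $L_0\cong SL_2(p)$ be the subgroup of $L$ preserving $\langle x_1,x_2\rangle$ and fixing $x_3$.

**Lemma 6.1.** $\mathrm{Hom}_{L_0}(V,W)=0$.

*Proof.* Let $V_j$ be the module of binary forms of degree $j$, so that $V_1\cong V\cong V^*$. We first show that
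$$\mathrm{Hom}_{L_0}(V_j,V)=0\qquad(0\le j\le2p-5,\ j\ne1).\tag{5}$$
For $j<p$ the module $V_j$ is simple. For $j=p+r$ with $0\le r\le p-5$, it has the submodule
$$\langle x_1^p,x_2^p\rangle V_r\cong V_1\otimes V_r\cong V_{r+1}\oplus V_{r-1}\qquad(V_{-1}=0),$$
with simple quotient $V_{p-2-r}\not\cong V$. So $V$ is a composition factor only if $r\in\{0,2\}$, and then it occurs once, as a submodule. If it were also a quotient, it would be a direct summand.

However, the decomposition
$$V_{p+r}=x_1^{r+1}V_{p-1}\oplus(x_2^p-x_1^{p-1}x_2)V_r$$
shows that the transvection $x_2\mapsto x_2+x_1$ has Jordan blocks of sizes $p$ and $r+1\ne2$. This proves (5).

Now grade by degree in $x_1,x_2$. As $L_0$-modules,
$$\Gamma_{p+2}=\bigoplus_{j=0}^{p+2}\Gamma(j),\qquad \Delta_{p+2}=\bigoplus_{i=0}^{2p-5}\Delta(i),\qquad \bar R_{p+2}=\bigoplus_{j=3}^{p+2}\bar R(j),$$
where $\Gamma(j)\cong V_j^*$ and $\Delta(i)=(V_i\,x_3^{2p-5-i})^*\cong V_i^*$.

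The summand $\bar R(j)$ embeds in $\Gamma(j)$ and in $\Delta(2p-2-j)$. The first embedding is onto if $j\le p-1$, and the second is onto if $j\ge p-1$. So $\Pi_{p+2}$ is a direct sum of some of the $\Gamma(j)$ and $\Delta(i)$. Since $p+2\le2p-5$, (5) shows that every submodule isomorphic to $V$ lies in $\Gamma(1)\oplus\Delta(1)$.

The modules $\Gamma(1)$ and $\Delta(1)$ inject into the two respective summands of (4). The image of $\Gamma(1)$ is $x_3\otimes x_3\langle x_1,x_2\rangle$, which meets $A$ trivially. If $\ell\in\Delta(1)$ maps into $D$, then for $i=1,2$,
$$\ell(x_3^p\cdot x_ix_3^{p-6})=\ell(x_i^p\cdot x_3^{p-5})=0,$$
so $\ell=0$. Hence $W\cap(\Gamma(1)\oplus\Delta(1))=0$. ∎

### 6.2. A vanishing lemma

Write weights in fundamental coordinates, with $\omega=(1,0)$ the highest weight of $R_1$. The positive roots are $\alpha=(2,-1)$, $\beta=(-1,2)$ and $\theta=\rho=(1,1)$. Let $\mathbf B$ be the negative Borel subgroup, $\mathbf B_1$ its first Frobenius kernel, and $\mathfrak u$ the Lie algebra of its unipotent radical. Write $\mathsf L(\nu)$ for the simple module of highest weight $\nu$.

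We use three standard facts about rational cohomology.

**(H1)** For $p>3$, the odd cohomology of $\mathbf B_1$ with coefficients in $k$ vanishes, and $H^{2b}(\mathbf B_1,k)\cong S^b(\mathfrak u^*)^{[1]}$ [J, II.12.12].

**(H2)** Let $\nu$ be dominant, and suppose all pairings of $\nu+\rho$ and $\mu+\rho$ with coroots have absolute value at most $p$. Then $H^n(\mathbf B,\mathsf L(\nu)^*\otimes k_\mu)$ is $k$ if $\mu+\rho=w(\nu+\rho)$ for a Weyl group element $w$ of length $n$, and is zero otherwise. This follows from Bott's theorem in the closed bottom alcove and the Ext-orthogonality of Weyl and induced modules [J, II.5.5–5.6, II.4.13].

**(H3)** For $n\ge3$ and any $\mathbf G$-module $M$,
$$H^i(\mathbf G,R_{n-3}^*\otimes M)\cong H^{i+2}(\mathbf B,k_{-n\omega}\otimes M).$$
This follows from the induction spectral sequence and the tensor identity [J, I.4.5, I.4.8]. Indeed, $-n\omega$ corresponds to the pullback of $\mathcal O(-n)$ from $\mathbb P^2$, whose only cohomology is $R_{n-3}^*$ in degree $2$.

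Put $X_2=R_2=\mathsf L(2,0)$ and $X_1=\mathsf L(2,1)$.

**Lemma 6.2.** *For $m\in\{1,2\}$ and $i\le3$, we have $H^i(\mathbf G,R_{mp-3}^*\otimes X_m^{[1]})=0$.*

*Proof.* By (H1), the Lyndon–Hochschild–Serre spectral sequence for $\mathbf B_1\trianglelefteq\mathbf B$ has the form
$$H^a(\mathbf B,X_m\otimes M_b)\ \Longrightarrow\ H^{a+2b}(\mathbf B,X_m^{[1]}\otimes k_{-mp\omega}),\qquad M_b=S^b(\mathfrak u^*)\otimes k_{-m\omega}.$$
By (H3), it suffices to show that $H^*(\mathbf B,X_m\otimes M_b)=0$ for $b\le2$.

We have $X_m^*=\mathsf L(\nu)$ with $\nu=2\theta-m\omega=(2-m,2)$. The weights $\mu$ of $M_b$ are as follows.

| $b$ | $\mu+\rho$ |
|---|---|
| 0 | $(1-m,1)$ |
| 1 | $(3-m,0),\ (-m,3),\ (2-m,2)$ |
| 2 | $(5-m,-1),\ (-1-m,5),\ (2-m,2),\ (4-m,1),\ (1-m,4),\ (3-m,3)$ |

All coroot pairings have absolute value at most $5$, so (H2) applies. The Weyl group preserves the multiset $\{|r|,|s|,|r+s|\}$ attached to $(r,s)$. Consequently only two entries are conjugate to $\nu+\rho=(3-m,3)$, and both have $b=2$. They are $\nu+\rho$ itself and $s_\alpha(\nu+\rho)$, the latter being $(-2,5)$ for $m=1$ and $(-1,4)$ for $m=2$.

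Filtering by weights, we see that all cohomology vanishes for $b=0,1$. For $b=2$, only $H^0$ and $H^1$ can be nonzero, and they have equal dimension.

It remains to show that $H^0=\mathrm{Hom}_{\mathbf B}(\mathsf L(\nu),M_2)$ is zero. A highest weight vector $v$ generates $\mathsf L(\nu)$ under $\mathbf B$. Since $\langle\nu,\alpha^\vee\rangle\le1$, it satisfies $f_\alpha^2v=0$, where $f_\alpha$ is the root vector for $-\alpha$.

Let $y_\theta,y_\beta\in\mathfrak u^*$ be weight vectors with $f_\alpha y_\theta=y_\beta$. A homomorphism sends $v$ to a multiple of $y_\theta^2$. Since $f_\alpha^2y_\theta^2=2y_\beta^2\ne0$, this multiple is zero. ∎

### 6.3. The extension

The general linear group over Witt vectors of length two defines a class in $H^2(\mathbf G,\mathfrak{gl}_3^{[1]})$; see [vdK]. Its restriction to $L$ is the class of the preimage $\tilde L$ of $L$ in $GL_3(\mathbb Z/p^2)$. Let $e\in H^2(\mathbf G,A^{[1]})$ be its image. Then $e|_L$ is the class of $\tilde L/\langle(1+p)I\rangle$.

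In this last group, every lift of a transvection has order $p^2$. Indeed, for $u=I+E_{12}$ we have $(\mathrm{Ad}\,u-1)^3=0$, and so for every matrix $Y$,
$$((I+pY)u)^p\equiv I+pE_{12}+p(\mathrm{Ad}\,u-1)^{p-1}Y\equiv I+pE_{12}\pmod{p^2}.\tag{6}$$

**Lemma 6.3.** *The class $e|_L$ lies in the image of $H^2(L,W)\to H^2(L,A)$.*

*Proof.* By (4), the quotient of $\Pi_p\otimes R_2^{[1]}$ by $\bar R_p\otimes R_2^{[1]}$ is
$$(R_1\otimes R_2)^{[1]}\ \oplus\ \big(R_{p-3}^*\otimes(R_1^*\otimes R_2)^{[1]}\big).$$
Define $\iota:R_1\to R_1^*\otimes R_2$ by $\iota(\xi)=\sum_i x_i^*\otimes x_i\xi$. Since $R_1^*\otimes R_2\cong\mathsf L(1,0)\oplus\mathsf L(2,1)$, the cokernel of $\iota$ is $X_1$.

Let $\hat W\subseteq\Pi_p\otimes R_2^{[1]}$ be the preimage of
$$A^{[1]}\oplus\big(R_{p-3}^*\otimes\iota(R_1)^{[1]}\big).$$
It is a $\mathbf G$-submodule. The kernel $\hat W_0$ of the surjection $\hat W\to A^{[1]}$ fits into an exact sequence
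$$0\to\hat W_0\to R_{2p-3}^*\otimes X_2^{[1]}\to R_{p-3}^*\otimes X_1^{[1]}\to0.$$
Lemma 6.2 gives $H^3(\mathbf G,\hat W_0)=0$. Hence $e$ lifts to a class $\hat e\in H^2(\mathbf G,\hat W)$.

On restriction to $L$, multiplication $\Pi_p\otimes R_2\to\Pi_{p+2}$ is equivariant. We check that it maps $\hat W$ into $W$. It maps $\bar R_p\otimes R_2$ into $\bar R_{p+2}$, and it induces the identity on the summand $R_1\otimes R_2$. On the other summand it sends $\ell\otimes\iota(\xi)$ to the functional $x_i\otimes f\mapsto\ell(\xi x_if)$, which lies in $D$.

So we obtain an $L$-map $\hat W\to W$ commuting with the projections to $A$. The image of $\hat e|_L$ is the required lift. ∎

**Proof of Theorem D.** Let $G$ be the extension of $L$ by $W$ given by such a lift. By (6), no element of order $p$ in $G$ maps to a transvection. Suppose $G$ has a natural subgroup $E$.

If $E\not\le W$, then by (1) its image in $L$ has order at least $p^2$. That image contains the centre of a Sylow $p$-subgroup $p^{1+2}$ of $L$, and hence contains a transvection. This is impossible, because $E$ has exponent $p$.

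So $E\le W$. Let $H\le L$ be minimal subject to stabilising $E$ and inducing $SL_2(p)$ on it. As a Frattini cover of a perfect group, $H$ is perfect. Its normal subgroup $\Omega_1(Z(T))\ne1$ is diagonalisable in $SL_3(p)$, so has order at most $4$. Hence $H$ centralises it.

Thus $H$ lies in the derived subgroup of an involution centraliser of $L$, which is a conjugate of $L_0$. By order, $H$ equals this conjugate. Then $E\cong V$ as an $H$-module, contrary to Lemma 6.1. So $G$ has no natural subgroup, and it is $p$-stable by Theorem A.

Finally, the fusion system of $G$ has that of $SL_3(p)$ as a quotient. In the latter, a normal subgroup must lie in both unipotent radicals of order $p^2$ in the Sylow subgroup and be invariant under their automisers. It is therefore trivial. Since quotients of soluble fusion systems are soluble [C], the fusion system of $G$ is not soluble. ∎
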